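\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\epsilon_{\mathrm{cyc}}}

\begin{document}

\title[Selmer groups of low rank in Hida families]{Selmer groups of low rank in Hida families\\without big Heegner points}
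\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T^\dagger$ be the self-dual Galois representation of a Hida family and let $K$ be a quadratic field. For a class of imaginary $K$, Longo and Vigni proved that Nekov\'a\v{r}'s Selmer group $\widetilde H^1_f(K,\T^\dagger)$ has rank $r$ whenever one suitable weight $2$ member of the family has analytic rank $r\leq1$ over $K$. We give a short proof, valid for every quadratic field. The classical theorem of Gross--Zagier and Kolyvagin--Logachev determines the Selmer group of that one member. If this group is a line, we lift a generator to the family one infinitesimal order at a time; the obstructions vanish by Poitou--Tate duality and a single identity between cochains.
\end{abstract}

\subjclass[2020]{11F33, 11G40, 11R34}
\keywords{Hida families, Selmer groups, $L$-functions, Poitou--Tate duality}
\maketitle

\section{Introduction} \label{intro}

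Let $N$ be a positive integer, let $p$ be a prime not dividing $6N\phi(N)$ and let
\[ f\in S_k\bigl(\Gamma_0(Np),\omega^j\bigr) \]
be an ordinary $p$-stabilized newform of weight $k\geq2$, with $\omega$ the Teichm\"uller character. Suppose that the residual representation of $f$ is absolutely irreducible and $p$-distinguished. The branch of the Hida family through $f$ is a complete local noetherian domain $\cR$, and each arithmetic prime $\p$ of $\cR$ gives a cusp form $f_\p$ with coefficients in the residue field $F_\p$ of $\cR_\p$. Twisting Hida's big Galois representation by the inverse of a critical character $\Theta$, one obtains a self-dual representation $\T^\dagger$ of rank $2$ over $\cR$, with specializations $V_\p^\dagger:=\T^\dagger\otimes_\cR F_\p$.

Now let $K$ be a quadratic field. For $\p$ of weight $2$, the specialization of $\Theta$ at $\p$, composed with the norm from $K$, is a finite order Hecke character $\chi_\p$ of $K$. The \emph{analytic rank} of $(f_\p,\chi_\p)$ is the order at $s=1$ of the self-dual Rankin--Selberg $L$-function $L_K(f_\p,\chi_\p,s)$. Our purpose is to give a simple proof of the following result on Nekov\'a\v{r}'s extended Selmer group.

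\begin{theorem} \label{thm-intro}
Let $K$ be a quadratic field and let $\p$ be an arithmetic prime of weight $2$ and non-trivial nebentype. If $(f_\p,\chi_\p)$ has analytic rank $r\leq1$ then the $\cR$-module $\widetilde H^1_f(K,\T^\dagger)$ has rank $r$.
\end{theorem}

This is the main theorem of Longo and Vigni (\cite[Theorem 1.1]{LV2}). They assume that $K$ is imaginary, that its discriminant is prime to $Np$ and that the inert part $N^-$ of $N$ is square-free and greater than $1$; the case $N^-=1$ goes back to Howard (\cite{Ho1}, \cite{Ho2}). None of these conditions is needed here. We prove a more precise statement, Theorem \ref{thm-main}, which allows all \emph{generic} primes of weight $2$ and so also contains \cite[Theorems 4.6 and 5.6]{LV2}.

The proof in \cite{LV2} rests on the big Heegner points constructed in \cite{LV1} on towers of definite and indefinite Shimura curves, on Howard's twisted Gross--Zagier formulas (\cite{Ho3}) and on bounds for the Selmer groups of infinitely many specializations. The results over $\Q$ in \cite[Section 4]{Ho2} use big Heegner points as well, together with the Mazur--Kitagawa $p$-adic $L$-function and Kato's Euler system. Such methods also propagate the \emph{analytic} rank along the family (see \cite[Corollaries 4.5 and 5.5]{LV2} and, for a recent conditional result in higher weight, \cite{Vi}). That is a separate question, which we do not address.

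Our argument never leaves the prime $\p$. Since $\chi_\p$ factors through the norm, $L_K(f_\p,\chi_\p,s)$ is the product of the $L$-functions of two weight $2$ newforms with trivial character. The classical theorem of Gross--Zagier and Kolyvagin--Logachev then shows that the Selmer group of $V_\p^\dagger$ has dimension $r$ (Section \ref{sec-point}). By the usual specialization argument, $\widetilde H^1_f(K,\T^\dagger)$ has rank at most $r$. The real task, for which big Heegner points were used, is to produce a non-zero class when $r=1$. We obtain it by lifting a generator of the Selmer group of $V_\p^\dagger$ modulo successive powers of $\p$ (Section \ref{sec-family}). By duality, each obstruction can be tested against the generator itself. Identity \eqref{key} expresses the result as a sum of local self-pairings, and these vanish because the ordinary line is isotropic.

The principle behind the last step is due to Nekov\'a\v{r}, whose work is the closest to ours in method. He showed that the parity of Selmer ranks is constant in self-dual families (\cite[Ch. 10 and \S 12.7]{Ne}, \cite{Ne3}; see also \cite{NP} and \cite[Proposition 3.5.2]{PX}), and the lower bound that we need could be deduced from his results. That route goes through the self-duality of Selmer complexes, the construction of a generalized Cassels--Tate pairing on them and the proof of its skew-symmetry. We use none of this: Proposition \ref{prop-lift} replaces it with a direct computation. The computation is in the tradition of Cassels, Tate and Flach (\cite{Ca}, \cite{Ta}, \cite{Fl}) and of Browder's Bockstein argument in topology (\cite{Br}), and the two auxiliary cochains in it are Steenrod's $\cup_1$-products. What we contribute is the observation that Theorem \ref{thm-intro} needs only the classical theorem at one point of the family, and the elementary form of the lifting argument.

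\vskip 2mm
\noindent\emph{Convention.} All coefficient fields $F_\p$ are embedded in $\bar\Q_p$, and $\bar\Q_p$ in $\C$, as in \cite{LV2}. Cochains are continuous and inhomogeneous, and Frobenius elements are arithmetic.

\section{Hida families and self-dual twists} \label{sec-hida}

Write $\sum_n a_nq^n\in\cR[\![q]\!]$ for the Hida family and $a_n(\p)$ for the image of $a_n$ in $F_\p$. The critical character has the form $\Theta=\theta\circ\cyc$, where $\cyc$ is the $p$-adic cyclotomic character and $\theta:\Z_p^\times\rightarrow\cR^\times$ is continuous. Let $\theta_\p$ and $\Theta_\p$ be the specializations at $\p$. We need three standard facts from Hida theory, for which we refer to \cite[\S\S 2.1 and 2.4]{Ho1}.
\begin{itemize}
\item[(H1)] For every arithmetic prime $\p$, the ring $\cR_\p$ is a discrete valuation ring and $F_\p$ is finite over $\Q_p$. If $\p$ has weight $2$ then $\theta_\p$ has finite order and $\theta_\p^2$ is the nebentype of $f_\p$.
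\item[(H2)] The representation $\T^\dagger$ is free of rank $2$ over $\cR$ and unramified outside $Np$. A Frobenius at a prime $\ell\nmid Np$ has trace $\theta(\ell)^{-1}a_\ell$ and determinant $\ell$. In particular, there is a perfect, alternating, equivariant pairing
\[ \langle\cdot,\cdot\rangle:\T^\dagger\times\T^\dagger\longrightarrow\cR(1). \]
\item[(H3)] For every place $v\mid p$ of $K$ there is an exact sequence of $\Gal(\bar K_v/K_v)$-modules
\[ 0\longrightarrow\T_v^+\longrightarrow\T^\dagger\longrightarrow\T_v^-\longrightarrow0 \]
with $\T_v^\pm$ free of rank $1$ over $\cR$. The action on $\T_v^-$ is by $\eta\Theta^{-1}$, where $\eta$ is the unramified character of $\Gal(\bar\Q_p/\Q_p)$ sending Frobenius to $a_p$.
\end{itemize}
Being of rank $1$, the submodule $\T_v^+$ is isotropic.

\begin{definition} \label{def-adm}
An arithmetic prime $\p$ of weight $2$ is \emph{admissible} for $K$ if at least one of the following holds:
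\begin{enumerate}
\item $f_\p$ has non-trivial nebentype;
\item $a_p(\p)\neq\pm1$;
\item $\theta_\p$ is non-trivial and $p$ is unramified in $K$.
\end{enumerate}
\end{definition}

If $p$ is unramified in $K$ then every prime that is generic in the sense of \cite[Definition 2]{Ho2} and \cite[Definition 2.1]{LV2} is admissible. Indeed, for such a prime either $\theta_\p$ is non-trivial, or $f_\p$ is the $p$-stabilization of a newform of level $N$, in which case $a_p(\p)$ has complex absolute value $\sqrt p$.

From now on $\p$ is a fixed admissible prime. Let $\epsilon_K$ be the character of $K/\Q$ and let $g$ and $g'$ be the newforms associated with $f_\p\otimes\theta_\p^{-1}$ and $f_\p\otimes\theta_\p^{-1}\epsilon_K$. By (H1), both have weight $2$ and trivial character. As $\chi_\p$ factors through the norm, $L_K(f_\p,\chi_\p,s)$ is equal to $L(g,s)L(g',s)$ (cf. \cite[Sections 3 and 4]{Ho2}). Depending on the convention at bad primes, this holds up to finitely many factors $(1-\gamma\ell^{-s})^{\pm1}$ with $|\gamma|\leq\sqrt\ell$, which are finite and non-zero at $s=1$. Hence
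\begin{equation} \label{orders}
\ord_{s=1}L_K(f_\p,\chi_\p,s)=\ord_{s=1}L(g,s)+\ord_{s=1}L(g',s).
\end{equation}

For a weight $2$ newform $h$ with trivial character, let $\Q_h$ be its Hecke field and $J_h$ its abelian variety over $\Q$. By (H2) and the Chebotarev density theorem, the irreducible representations $V_\p^\dagger$ and $V_\p^\dagger\otimes\epsilon_K$ are given by
\begin{equation} \label{tate}
V_\p^\dagger\simeq V_p(J_g)\otimes_{\Q_g\otimes\Q_p}F_\p,\qquad V_\p^\dagger\otimes\epsilon_K\simeq V_p(J_{g'})\otimes_{\Q_{g'}\otimes\Q_p}F_\p,
\end{equation}
where $V_p$ denotes the rational Tate module.

\section{Review of Galois cohomology} \label{sec-review}

\subsection{Selmer groups}

Choose a uniformizer $\varpi$ of $A:=\cR_\p$ and, for $n\geq1$, set
\[ A_n:=A/\varpi^nA,\qquad T:=\T^\dagger\otimes_\cR A,\qquad T_n:=T/\varpi^nT. \]
Thus $A_n$ and $T_n$ are finite-dimensional over $\Q_p$. We abbreviate $E:=A_1=F_\p$ and $V:=T_1=V_\p^\dagger$.

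Let $S$ be the set of places of $K$ dividing $Np$, let $G$ be the Galois group of the maximal extension of $K$ unramified outside $Np\infty$ and put $G_v:=\Gal(\bar K_v/K_v)$. A cochain on $G$ and its pullback to $G_v$ will be denoted by the same letter. For $v\mid p$ put $T_v^\pm:=\T_v^\pm\otimes_\cR A$; for the other $v\in S$ put $T_v^+:=0$ and $T_v^-:=T$. Reduction modulo $\varpi^n$ gives modules $T_{n,v}^\pm$ and, for $n=1$, modules $V_v^\pm$.

Let $(H,M)$ be $(G,T)$, $(G_v,T)$ or $(G_v,T_v^\pm)$. By $H^i(H,M)$ we mean the localization at $\p$ of the cohomology of the corresponding $\cR$-module. It is finitely generated over $A$, and multiplication by $\varpi^n$ on $M$ gives the usual exact sequence
\begin{equation} \label{bockstein}
0\longrightarrow H^i(H,M)/\varpi^n\longrightarrow H^i(H,M/\varpi^nM)\longrightarrow H^{i+1}(H,M)[\varpi^n]\longrightarrow0
\end{equation}
(see \cite[\S 3.4 and Proposition 4.2.3]{Ne}). For $M=T$ or $M=T_n$ define
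\[ \Sel(M):=\ker\Big(H^1(G,M)\longrightarrow\bigoplus_{v\in S}H^1(G_v,M_v^-)\Big). \]

About the extended Selmer group we only need the exact sequence
\begin{equation} \label{extended}
\bigoplus_{v\mid p}H^0(G_v,\T_v^-)\longrightarrow\widetilde H^1_f(K,\T^\dagger)\longrightarrow\Sel_{\rm Gr}(K,\T^\dagger)\longrightarrow0,
\end{equation}
which comes directly from its definition (\cite[Lemma 9.6.3]{Ne}). Here $\Sel_{\rm Gr}(K,\T^\dagger)$ consists of the classes in $H^1(G,\T^\dagger)$ that are unramified at all $v\nmid p$ and vanish in $H^1(G_v,\T_v^-)$ for all $v\mid p$.

\subsection{Poitou--Tate duality}

For a $p$-adic representation $M$ of $G$, cohomology with compact support $H^i_c(M)$ is the cohomology of the complex
\[ C_c^i(M):=C^i(G,M)\oplus\bigoplus_{v\in S}C^{i-1}(G_v,M),\qquad d\bigl(a,(b_v)\bigr):=\bigl(da,(a-db_v)\bigr). \]
Infinite places play no role because $p$ is odd. Cup products are formed with $\langle\cdot,\cdot\rangle$, and we write $\bigl(a,(b_v)\bigr)\cup y:=\bigl(a\cup y,(b_v\cup y)\bigr)$ for a cochain $y$ on $G$. We use global duality in the following form (\cite[\S\S 5.3--5.4]{Ne}, \cite[\S 4.2]{Lim}); it follows from the case of finite modules by taking limits and inverting $p$.
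\begin{itemize}
\item[(P1)] For every finite-dimensional $\Q_p$-vector space $B$ with trivial action there is an isomorphism $\tr:H^3_c(B(1))\rightarrow B$, functorial in $B$, which sends the class of a cocycle $\bigl(0,(z_v)\bigr)$ to $\sum_v\inv_v(z_v)$.
\item[(P2)] The pairing $H^2_c(V)\times H^1(G,V)\rightarrow E$ given by $(\xi,y)\mapsto\tr(\xi\cup y)$ is perfect.
\end{itemize}

\section{Selmer groups in weight $2$} \label{sec-point}

\subsection{Local conditions}

For $v\in S$ let $L_v$ be the kernel of $H^1(G_v,V)\rightarrow H^1(G_v,V_v^-)$, or equivalently the image of $H^1(G_v,V_v^+)$ in $H^1(G_v,V)$.

\begin{lemma} \label{lemma-local}
Let $v\in S$.
\begin{itemize}
\item[(a)] If $v\nmid p$ then $H^i(G_v,V)=0$ for all $i$.
\item[(b)] $H^0(G_v,V_v^\pm)=H^2(G_v,V_v^\pm)=0$.
\item[(c)] $L_v$ is its own annihilator under local Tate duality, and it is equal to the Bloch--Kato subspace $H^1_f(K_v,V)$.
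\end{itemize}
\end{lemma}

\begin{proof}
Let $v\nmid p$. The torsion subgroup of $J_g(K_v)$ is finite, so $H^0(G_v,V)=0$ by \eqref{tate}. Local duality gives $H^2(G_v,V)=0$, and the Euler characteristic formula gives $H^1(G_v,V)=0$. This proves all three parts for such $v$.

Let $v\mid p$. The action on $V_v^-$ is by the character $\mu:=\eta_\p\Theta_\p^{-1}$ of $\Gal(\bar\Q_p/\Q_p)$, where $\eta_\p$ is the specialization of $\eta$. Suppose that $\mu$ is trivial on $G_v$. Since $[K_v:\Q_p]\leq2$, we have $\mu^2=1$. Restricting to inertia we get $\theta_\p^2=1$, and then $\eta_\p^2=1$, that is, $a_p(\p)=\pm1$. If $p$ is unramified in $K$ then $G_v$ contains the inertia group, so $\theta_\p=1$. Thus all the conditions in Definition \ref{def-adm} fail, a contradiction. The action on $V_v^+$ is by $\cyc\mu^{-1}$, which has infinite order on inertia. Therefore $H^0(G_v,V_v^\pm)=0$. The pairing identifies $V_v^\mp$ with $(V_v^\pm)^*(1)$, so local duality gives the rest of (b). It also shows that the annihilator of the image of $H^1(G_v,V_v^+)$ is the kernel of $H^1(G_v,V)\rightarrow H^1(G_v,V_v^-)$, which is the first assertion in (c).

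Finally, for a de Rham representation $W$ one has
\[ \dim H^1_f(K_v,W)=\dim\bigl(D_{\rm dR}(W)/{\rm Fil}^0\bigr)+\dim H^0(G_v,W) \]
(\cite[Corollary 3.8.4]{BK}). Both $V_v^+$ and $V$ are de Rham, and $\mu$ is finite on inertia, so the right hand side is $[K_v:\Q_p]$ for each of them (dimensions are over $E$). By (b) and the Euler characteristic formula, $H^1(G_v,V_v^+)$ has the same dimension and injects into $H^1(G_v,V)$. Hence it is equal to $H^1_f(K_v,V_v^+)$ and maps onto $H^1_f(K_v,V)$.
\end{proof}

\subsection{Analytic rank at most one}

The only result on $L$-values that we use is the following classical one (\cite{GZ}, \cite{KL}; for this formulation see \cite[Theorem A]{Zh}, with base field $\Q$).

\begin{theorem}[Gross--Zagier, Kolyvagin--Logachev] \label{thm-gzk}
Let $h$ be a newform of weight $2$ and trivial character with $\ord_{s=1}L(h,s)\leq1$. Then $J_h(\Q)$ has rank $[\Q_h:\Q]\cdot\ord_{s=1}L(h,s)$ and the Shafarevich--Tate group of $J_h$ over $\Q$ is finite.
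\end{theorem}

\begin{proposition} \label{prop-point}
We have $\Sel(V)=H^1_f(K,V)$. If $(f_\p,\chi_\p)$ has analytic rank $r\leq1$ then this space has dimension $r$ over $E$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lemma-local}(c). By \eqref{orders}, Theorem \ref{thm-gzk} applies to $h=g$ and to $h=g'$. Since the Shafarevich--Tate group is finite, the Kummer map identifies $H^1_f(\Q,V_p(J_h))$ with $J_h(\Q)\otimes\Q_p$ (\cite[Example 3.11]{BK}), which is free of rank $\ord_{s=1}L(h,s)$ over $\Q_h\otimes\Q_p$. Now combine \eqref{orders} and \eqref{tate} with the decomposition
\[ H^1_f(K,V)\simeq H^1_f(\Q,V)\oplus H^1_f(\Q,V\otimes\epsilon_K) \]
given by Shapiro's lemma.
\end{proof}

\section{Selmer groups in the family} \label{sec-family}

\subsection{Specialization}

Let $\widehat A$ be the completion of $A$.

\begin{proposition} \label{prop-control}
The following hold.
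\begin{itemize}
\item[(a)] $\widetilde H^1_f(K,\T^\dagger)_\p\simeq\Sel(T)$.
\item[(b)] $\Sel(T)$ is free over $A$, and $\Sel(T)/\varpi$ injects into $\Sel(V)$.
\item[(c)] $\Sel(T)\otimes_A\widehat A\simeq\varprojlim_n\Sel(T_n)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lemma-local}, \eqref{bockstein} and Nakayama's lemma, $H^0(G_v,T_v^-)=0$ for $v\mid p$ and $H^1(G_v,T)=0$ for the other $v\in S$. Localizing \eqref{extended} at $\p$ gives (a).

By Lemma \ref{lemma-local}(b), the groups $H^0(G,V)$ and $H^0(G_v,V_v^-)$ vanish. Hence $\varpi$ is injective on $H^1(G,T)$ and on each $H^1(G_v,T_v^-)$, and $\Sel(T)$ is free. A class in $\Sel(T)$ that vanishes in $H^1(G,V)$ has the form $\varpi x$ with $x\in H^1(G,T)$, and the local injectivity shows that $x\in\Sel(T)$. This proves (b).

Take the inverse limit over $n$ in \eqref{bockstein} with $i=1$. On the right the transition maps are multiplication by $\varpi$, and the torsion of $H^2(H,M)$ has bounded exponent, so the limit is zero. Thus $H^1(H,M)\otimes_A\widehat A\simeq\varprojlim_nH^1(H,M/\varpi^nM)$. Part (c) follows, because kernels commute with flat base change and with inverse limits.
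\end{proof}

\subsection{Lifting Selmer classes}

We first put duality in the form in which it will be applied.

\begin{lemma} \label{lemma-dual}
Let $\xi=\bigl(a,(b_v)\bigr)\in C^2_c(V)$ be a cocycle with $\tr(\xi\cup y)=0$ for all $y\in\Sel(V)$. Then there is $e\in C^1(G,V)$ such that $de=a$ and the class of the cocycle $b_v-e$ lies in $L_v$ for every $v\in S$.
\end{lemma}

\begin{proof}
The linear form $y\mapsto\tr(\xi\cup y)$ on $H^1(G,V)$ is the pullback of a linear form on $\bigoplus_vH^1(G_v,V)/L_v$. By Lemma \ref{lemma-local}(c), it is therefore equal to $y\mapsto\sum_v\inv_v(u_v\cup y)$ for some local cocycles $u_v$ with classes in $L_v$. By (P1) and (P2), the cocycle $\bigl(a,(b_v-u_v)\bigr)$ is a coboundary $d\bigl(e,(t_v)\bigr)$. This says that $de=a$ and $b_v-e=u_v-dt_v$.
\end{proof}

\begin{proposition} \label{prop-lift}
Let $x_n\in\Sel(T_n)$ and suppose that its image $x_1$ spans $\Sel(V)$. Then $x_n$ lifts to $\Sel(T_{n+1})$.
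\end{proposition}

\begin{proof}
Identify $V$ with $\varpi^nT_{n+1}$ through multiplication by $\varpi^n$. Using a $\Q_p$-linear section of $T_{n+1}\rightarrow T_n$, lift a cocycle representing $x_n$ to a cochain $c\in C^1(G,T_{n+1})$.

On $G_v$, the reduction of $c$ modulo $\varpi^n$ is the sum of a coboundary and a cocycle with values in $T_{n,v}^+$. The coboundary lifts to a coboundary. The cocycle lifts to a cocycle with values in $T_{n+1,v}^+$, since $H^2(G_v,V_v^+)=0$. We obtain a cocycle $c_v\in C^1(G_v,T_{n+1})$ that is congruent to $c$ modulo $\varpi^n$ and whose class comes from $H^1(G_v,T_{n+1,v}^+)$. As $T_{n+1,v}^+$ is isotropic,
\begin{equation} \label{isotropy}
\inv_v(c_v\cup c_v)=0\qquad\text{in $A_{n+1}$}.
\end{equation}
The cochains
\[ a:=dc,\qquad b_v:=c-c_v \]
take values in $\varpi^nT_{n+1}=V$ and satisfy $da=0$ and $db_v=a$. Thus $\xi:=\bigl(a,(b_v)\bigr)$ is a cocycle in $C^2_c(V)$.

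We claim that $\tr(\xi\cup x_1)=0$. All cup products in the next computation have values in $A_{n+1}(1)$. By the Leibniz rule, and because $b_v\cup b_v$ is divisible by $\varpi^{2n}$ and hence zero,
\begin{equation} \label{first}
d(c\cup c)=a\cup c-c\cup a,\qquad c\cup c=c_v\cup c_v+b_v\cup c+c\cup b_v.
\end{equation}
Define
\[ \alpha(\sigma,\tau):=\bigl\langle a(\sigma,\tau),c(\sigma\tau)\bigr\rangle,\qquad\beta_v(\sigma):=\bigl\langle b_v(\sigma),c(\sigma)\bigr\rangle. \]
When $c$ is paired with $a$ or $b_v$ only its reduction modulo $\varpi$ matters, so we may use the cocycle relation $c(\sigma\tau)=c(\sigma)+\sigma c(\tau)$. Expanding the coboundaries, we find
\begin{align*}
d\alpha(\sigma,\tau,\rho)&=\bigl\langle da(\sigma,\tau,\rho),c(\sigma\tau\rho)\bigr\rangle-\bigl\langle\sigma a(\tau,\rho),c(\sigma)\bigr\rangle+\bigl\langle a(\sigma,\tau),\sigma\tau c(\rho)\bigr\rangle,\\
d\beta_v(\sigma,\tau)&=\bigl\langle db_v(\sigma,\tau),c(\sigma\tau)\bigr\rangle-\bigl\langle\sigma b_v(\tau),c(\sigma)\bigr\rangle-\bigl\langle b_v(\sigma),\sigma c(\tau)\bigr\rangle.
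\end{align*}
Since $da=0$, $db_v=a$ and the pairing is alternating, these formulas read
\begin{equation} \label{second}
d\alpha=a\cup c+c\cup a,\qquad\alpha-d\beta_v=b_v\cup c-c\cup b_v.
\end{equation}
Adding \eqref{first} and \eqref{second} gives the identity
\begin{equation} \label{key}
d\bigl(c\cup c+\alpha,(\beta_v)\bigr)=2\,\xi\cup c+\bigl(0,(c_v\cup c_v)\bigr)
\end{equation}
in $C^3_c(A_{n+1}(1))$. The cocycle $\xi\cup c$ represents the image of $\xi\cup x_1\in H^3_c(E(1))$ under the injection $\varpi^n:E\rightarrow A_{n+1}$. Applying $\tr$ to \eqref{key} and using (P1) and \eqref{isotropy}, we get
\[ 2\varpi^n\tr(\xi\cup x_1)=-\sum_{v\in S}\inv_v(c_v\cup c_v)=0, \]
which proves the claim.

As $x_1$ spans $\Sel(V)$, Lemma \ref{lemma-dual} applies to $\xi$ and provides a cochain $e$ with values in $V=\varpi^nT_{n+1}$. Then $c-e$ is a cocycle whose class lifts $x_n$. On $G_v$ it is equal to $c_v+(b_v-e)$, and the classes of both summands vanish in $H^1(G_v,T_{n+1,v}^-)$. So the class of $c-e$ lies in $\Sel(T_{n+1})$.
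\end{proof}

\subsection{Low rank results}

We can now prove the general form of Theorem \ref{thm-intro}.

\begin{theorem} \label{thm-main}
Let $K$ be a quadratic field and let $\p$ be an arithmetic prime of weight $2$ that is admissible for $K$. Suppose that $(f_\p,\chi_\p)$ has analytic rank $r\leq1$. Then $\widetilde H^1_f(K,\T^\dagger)_\p$ is free of rank $r$ over $\cR_\p$, and specialization induces an isomorphism
\[ \widetilde H^1_f(K,\T^\dagger)\otimes_\cR F_\p\simeq H^1_f(K,V_\p^\dagger). \]
In particular, $\widetilde H^1_f(K,\T^\dagger)$ is $\cR$-torsion if $r=0$ and has rank one over $\cR$ if $r=1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-point}, the space $\Sel(V)=H^1_f(K,V_\p^\dagger)$ has dimension $r$. By parts (a) and (b) of Proposition \ref{prop-control}, the module $\widetilde H^1_f(K,\T^\dagger)_\p\simeq\Sel(T)$ is free of rank at most $r$. This settles the case $r=0$.

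If $r=1$, choose a generator $x_1$ of $\Sel(V)$. Applying Proposition \ref{prop-lift} repeatedly, we extend it to a non-zero element $(x_n)_{n\geq1}$ of $\varprojlim_n\Sel(T_n)$. By Proposition \ref{prop-control}(c), the module $\Sel(T)$ is non-zero, so it has rank one. The injection $\Sel(T)/\varpi\rightarrow\Sel(V)$ is then an isomorphism, both spaces being one-dimensional.
\end{proof}

\end{document}
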